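\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}^*}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bT}{\bm{\mathsf{T}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ud}{\overline{d}_{\mathsf{Ban}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\ocap}{ocap}

\title[A short proof of the decomposition into ergodic blocks]{A short proof of the decomposition of a symbolic element over an amenable group into ergodic blocks}
\author{Claude}
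\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a subshift over a countable amenable group $G$, and call a block ergodic if it lies in a given open neighbourhood of the set of ergodic measures. Downarowicz and Wi\k{e}cek proved that every $x\in X$ splits into ergodic blocks of bounded size and a remainder of small upper Banach density. They also proved that, when the set of ergodic measures is closed, any sufficiently invariant tiling yields such a splitting. We derive both theorems from one short lemma, which rests on the fact that ergodic measures are extreme points. Neither an ergodic theorem nor a disintegration of measures is used. The first theorem comes out in a stronger form: all the blocks can be read off a single congruent sequence of tilings, prescribed in advance. The results for one-sided and two-sided subshifts, including the finitistic and unbounded versions, follow as special cases.
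\end{abstract}

\maketitle

\section*{Introduction}

A large block occurring in a subshift has nearly the statistics of an invariant measure, and that measure is an average of ergodic ones. One may ask whether this averaging is visible in the block itself. Call a block \emph{ergodic} if it belongs to a fixed open neighbourhood $\U$ of the set of ergodic measures. Downarowicz and Wi\k{e}cek \cite{DW} gave the following answer, for subshifts over any countable amenable group $G$ with a F{\o}lner, deterministic system of tilings $\bT$.
\begin{enumerate}
\item[($*$)] \emph{Apart from a set of coordinates of small upper Banach density, every element of the subshift is a concatenation of ergodic blocks, whose shapes come from a bounded range of levels of $\bT$.}
\end{enumerate}
This is \cite[theorem 5.5]{DW} (we follow the numbering of the arXiv version). Their second result, \cite[theorem 5.8]{DW}, says that any single high level of $\bT$ suffices when the ergodic measures form a closed set. We know of no proofs other than the original ones. The purpose of this note is to give simpler ones.

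For $G=\Z$ the proof of ($*$) in \cite{DW} is already short: it combines Birkhoff's theorem with a greedy selection of intervals. For general $G$ there is an obstacle. Under a $G$-invariant measure on $X\times\bT$ the tiles may be correlated with the point $x$, whereas the usual ergodic theorem concerns a fixed F{\o}lner sequence. In \cite{DW} this is overcome by letting $G\times G$ act, disintegrating over $\bT$, and applying the ergodic theorem in the fibres. The resulting density estimate lives in $G\times G$. Bringing it back to $G$ takes two further scales of tilings, a shearing of product sets, a separate translate of the tilings inside each large tile, and estimates of the boundary losses. The second result is then deduced from the first by another multiscale argument.

Our observation is that the correlation is harmless, so that none of this is needed. Suppose that $x$ is distributed according to an ergodic measure $\mu$, and keep only those tiles on which the average of a function $f$ exceeds $\int f\dd\mu$ by $\delta$. Since tiles are almost invariant, what we keep is an almost invariant part of $\mu$. In the limit it must be a multiple of $\mu$, and as it gives $f$ the wrong average, it must be zero. This is lemma~\ref{key}, and each of the two theorems follows from it in a few lines. As a by-product, the tilings in ($*$) can be fixed before $x$ is given, and the version with unbounded blocks, proved in \cite{DW} for classical subshifts, extends to all $G$.

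Several ingredients are borrowed. The decreasing sets $D_n$ and the selection of maximal tiles in the proof of theorem~\ref{main} come from \cite{DW}. Lemma~\ref{transport} is a well-known case of the mass transport principle \cite{H,BLPS}; see \cite[lemma 1]{T}. Extremality is used to control most blocks of a partition in the proof of the second result of \cite{DW}, and earlier in the study of faces of simplices of invariant measures \cite{D,FH}. Those arguments are the closest relatives of lemma~\ref{key}. For a fixed measure and congruent tilings, that lemma is also akin to the folklore ergodic theorem for hyperfinite equivalence relations \cite[theorem 7.3]{MT}. None of these results is assumed below. Besides basic properties of weak-$\star$ convergence, we rely only on the Krein--Milman theorem and on the identification of ergodic measures with extreme points.

Section~\ref{s1} fixes the notation and contains one routine lemma. Section~\ref{s2} contains the proofs of the main theorems. In section~\ref{s3} we specialize them to $\Z$ and $\N_0$, and section~\ref{s4} treats actions that are not symbolic.

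\section{Symbolic systems and tilings over a countable amenable group}\label{s1}

\subsection{Averages and densities.}
Throughout, $G$ is a countably infinite amenable group with unit $e$, and $(F_j)$ is a fixed \emph{F{\o}lner sequence}, that is, a sequence of finite sets with $|gF_j\triangle F_j|/|F_j|\to0$ for all $g\in G$. For $G=\Z$ we take $F_j=[0,j)$.

Let $G$ act by homeomorphisms on a compact metric space $Z$. The invariant Borel probability measures form a weak-$\star$ compact convex set, whose extreme points are the ergodic measures. For a bounded function $\varphi$ on $Z$ and a finite nonempty $F\subset G$ we write $A_F\varphi(z)=\frac1{|F|}\sum_{t\in F}\varphi(tz)$. Since $A_F(\varphi\circ g)=A_{gF}\varphi$, we have
\begin{equation}\label{folner}
|A_F(\varphi\circ g-\varphi)|\le\|\varphi\|_\infty\frac{|gF\triangle F|}{|F|}.
\end{equation}

The \emph{upper Banach density} of $E\subset G$ and the \emph{orbit capacity} (cf.\ \cite{L}) of $D\subset Z$ are
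\[
\ud(E)=\limsup_{j\to\infty}\,\max_{g\in G}\frac{|E\cap F_jg|}{|F_j|},\qquad
\ocap(D)=\limsup_{j\to\infty}\,\max_{z\in Z}A_{F_j}\one_D(z).
\]
The \emph{lower Banach density} of $E$ is $1-\ud(G\setminus E)$. In \cite{DW} the upper density is defined with an infimum over windows in place of the upper limit. The two numbers agree, but we only bound $\ud$ from above, so it is enough to note that the infimum is not larger. Directly from the definitions,
\begin{equation}\label{visits}
\ud(\{g\in G:gz\in D\})\le\ocap(D)\quad\text{for every }z\in Z.
\end{equation}

The next lemma is the usual Krylov--Bogolyubov argument.

\begin{lemma}\label{capacity}
Let $(D_n)$ be a decreasing sequence of closed subsets of $Z$ with intersection $D$. If $\ocap(D_n)\ge\varepsilon$ for all $n$, then $\lambda(D)\ge\varepsilon$ for some ergodic measure $\lambda$.
\end{lemma}

\begin{proof}
Choose $j_n\ge n$ and $z_n\in Z$ such that the measure $\frac1{|F_{j_n}|}\sum_{t\in F_{j_n}}\delta_{tz_n}$ gives $D_n$ mass at least $\varepsilon-\frac1n$. An accumulation point of these measures is invariant by \eqref{folner}. It gives mass at least $\varepsilon$ to each of the closed sets $D_n$, and hence to $D$. The function $\lambda\mapsto\lambda(D)$ is affine and upper semicontinuous, so the invariant measures maximizing it form a nonempty closed face. By the Krein--Milman theorem this face contains an ergodic measure.
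\end{proof}

\subsection{Subshifts and blocks.}
Let $\Lambda$ be a finite alphabet. The group acts on $\Lambda^G$ by $(gx)(h)=x(hg)$, and a \emph{subshift} is a closed invariant set $X\subset\Lambda^G$. A \emph{block} is an element $B\in\Lambda^F$, where $F\subset G$ is finite and nonempty. Its \emph{translates} are the blocks $hg\mapsto B(h)$ with domains $Fg$, and its \emph{cylinder} is $[B]=\{x\in X:x|_F=B\}$. We let $\B(X)$ be the set of all blocks $x|_F$ with $x\in X$. The \emph{frequency} of $C\in\Lambda^K$ in $B\in\Lambda^F$ is
\[
\Fr_B(C)=\frac1{|F|}\bigl|\{g\in F: Kg\subset F\text{ and }B(sg)=C(s)\text{ for all }s\in K\}\bigr|.
\]

\begin{definition}\label{surround}
A set $\U$ of blocks, closed under translation, \emph{surrounds the ergodic measures} of $X$ if for every ergodic measure $\mu$ on $X$ there are a finite family $\mathcal C$ of blocks and $\delta>0$ such that $\U$ contains every $B\in\B(X)$ satisfying
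\[
|\Fr_B(C)-\mu([C])|<2\delta\quad\text{for all }C\in\mathcal C.
\]
\end{definition}

\begin{remark}\label{open}
In \cite{DW}, blocks and probability measures form one pseudometric space, with
\[
d^*(B,\mu)=\sum_{l=1}^\infty w_l\sum_{C\in\Lambda^{K_l}}|\Fr_B(C)-\mu([C])|
\]
and analogous formulas for two blocks or two measures. Here $(K_l)$ enumerates the finite subsets of $G$ and $w_l=2^{-l}/(|K_l|+1)$. The set $\U$ is then any open set containing the ergodic measures. The blocks in such a set satisfy definition~\ref{surround}. Indeed, translates are at distance zero, and since each inner sum is at most $2$, the tails of the series are uniformly small.
\end{remark}

\subsection{Tilings.}
Let $\mathcal S$ be a finite collection of finite subsets of $G$ containing $e$, called \emph{shapes}. A \emph{tiling} $\T$ is a partition of $G$ into \emph{tiles} $Sc$, where $S\in\mathcal S$ and $c\in G$. We view it as a symbolic element, with the symbol $S$ at the center $c$ of each tile $Sc$ and the symbol $0$ elsewhere. Then the tile containing $e$ is determined by finitely many coordinates, and the tiles of $g\T$ are the sets $Tg^{-1}$, $T\in\T$. A \emph{dynamical tiling} is a subshift $\sT$ whose elements are tilings.

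\begin{definition}
A sequence $(\sT_k)$ of dynamical tilings, with collections of shapes $\mathcal S_k$, is \emph{F{\o}lner} if $\max_{S\in\mathcal S_k}|gS\triangle S|/|S|\to0$ for every $g\in G$. A \emph{F{\o}lner system of tilings} is a nonempty closed invariant set $\bT\subset\prod_k\sT_k$, where $(\sT_k)$ is F{\o}lner. It is \emph{congruent} if, for all $(\T_k)\in\bT$ and all $k$, the partition $\T_k$ refines $\T_{k+1}$.
\end{definition}

The ratio $|gT\triangle T|/|T|$ is the same for a tile and for its shape. The deterministic systems of \cite{DW} are congruent by definition. Every countable amenable group has a congruent F{\o}lner system of tilings \cite[theorem 5.2]{DHZ}. Here, as in \cite{DW}, such a system is part of the data.

\section{Ergodic blocks in a symbolic element over $G$}\label{s2}

Fix a subshift $X\subset\Lambda^G$ and a set $\U$ surrounding its ergodic measures. Given $x\in X$, a tile $T$ is \emph{$\U$-ergodic} if $x|_T\in\U$, and \emph{nonergodic} otherwise.

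Let $\sT$ be a dynamical tiling. The group acts diagonally on $X\times\sT$, and we regard functions on $X$ as functions on this product. For $z=(x,\T)$, let $T(z)$ be the tile of $\T$ containing $e$. For a bounded function $\varphi$ on $X\times\sT$ we define its \emph{tile average} $\overline\varphi$, and we also define a closed set $N(\sT)$:
\[
\overline\varphi(z)=A_{T(z)}\varphi(z),\qquad N(\sT)=\{z=(x,\T): x|_{T(z)}\notin\U\}.
\]
If $T$ is the tile of $\T$ containing $g$, then $T(gz)=Tg^{-1}$ and $(gx)|_{Tg^{-1}}$ is a translate of $x|_T$. Therefore
\begin{gather}
gz\in N(\sT)\iff g\text{ lies in a nonergodic tile of }\T,\label{dictionary}\\
\overline\varphi(tz)=\overline\varphi(z)\quad\text{for all }t\in T(z).\label{constant}
\end{gather}

We need two lemmas.

\begin{lemma}\label{transport}
If $\lambda$ is an invariant probability measure on $X\times\sT$, then $\int\overline\varphi\dd\lambda=\int\varphi\dd\lambda$ for every bounded Borel function $\varphi$.
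\end{lemma}

\begin{proof}
Put $w(z,t)=1/|T(z)|$ if $t\in T(z)$, and $w(z,t)=0$ otherwise. Then $w(z,t)=w(tz,t^{-1})$, because both sides equal $1/|T|$ if $e$ and $t$ lie in a common tile $T$ of $\T$, and vanish otherwise. By the invariance of $\lambda$,
\[
\int\overline\varphi\dd\lambda=\sum_{t\in G}\int w(tz,t^{-1})\varphi(tz)\dd\lambda(z)=\sum_{t\in G}\int w(z,t^{-1})\varphi(z)\dd\lambda(z)=\int\varphi\dd\lambda.\qedhere
\]
\end{proof}

\begin{lemma}\label{key}
Let $(\sT_k)$ be a F{\o}lner sequence of dynamical tilings and let $\lambda_k$ be invariant probability measures on $X\times\sT_k$. If their marginals $\mu_k$ on $X$ converge to an ergodic measure $\mu$, then $\lambda_k(N(\sT_k))\to0$.
\end{lemma}

\begin{proof}
Let $f\in C(X)$ satisfy $\int f\dd\mu=0$, let $\delta>0$, and put $E_k=\{z\in X\times\sT_k:\overline f(z)\ge\delta\}$. We first show that
\begin{equation}\label{deviation}
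\lambda_k(E_k)\to0.
\end{equation}
Let $\nu_k$ be the marginal on $X$ of the (unnormalized) restriction of $\lambda_k$ to $E_k$. It suffices to prove that every weak-$\star$ accumulation point $\nu$ of $(\nu_k)$ is zero. For $h\in C(X)$, the tile average of $h\one_{E_k}$ is $\overline h\one_{E_k}$, by \eqref{constant}. So lemma~\ref{transport} gives
\begin{equation}\label{part}
\int h\dd\nu_k=\int_{E_k}\overline h\dd\lambda_k.
\end{equation}
With $h\circ g-h$ in place of $h$, the right-hand side tends to $0$ by \eqref{folner}. Hence $\nu$ is invariant. Also $\nu\le\mu$, because $\nu_k\le\mu_k$. Since $\mu=\nu+(\mu-\nu)$ is an extreme point, $\nu$ is a multiple of $\mu$. Now \eqref{part} with $h=f$ yields $\delta\nu(X)\le\int f\dd\nu=0$, which proves \eqref{deviation}.

It remains to pass from functions to blocks. Take $\mathcal C$ and $\delta$ given for $\mu$ by definition~\ref{surround}. If $C\in\mathcal C$ has domain $K$, then $\Fr_{x|_T}(C)$ and $A_T\one_{[C]}(x)$ count the same occurrences of $C$, except for those at positions $g\in T$ with $Kg\not\subset T$. So they differ by at most $\sum_{s\in K}|sT\setminus T|/|T|$. For large $k$ this is less than $\delta$ for all $C\in\mathcal C$ and all tiles $T$ occurring in $\sT_k$. Then $N(\sT_k)$ is covered by the finitely many sets $\{\overline f\ge\delta\}$ with $f=\pm\bigl(\one_{[C]}-\mu([C])\bigr)$, $C\in\mathcal C$, and \eqref{deviation} applies to each of them.
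\end{proof}

We can now prove the main theorem. By remark~\ref{open}, it contains \cite[theorem 5.5]{DW}, where the tiles are only required to have shapes in $\bigcup_{k=m}^n\mathcal S_k$.

\begin{theorem}\label{main}
Let $\bT$ be a congruent F{\o}lner system of tilings, $m\in\N$ and $\varepsilon>0$. There is $n\ge m$ with the following property. For every $x\in X$ and every $(\T_k)\in\bT$, some family $\mathcal Q\subset\T_m\cup\dots\cup\T_n$ of pairwise disjoint $\U$-ergodic tiles covers a set of lower Banach density greater than $1-\varepsilon$.
\end{theorem}

\begin{proof}
Let $\pi_k:X\times\bT\to X\times\sT_k$ be the projections, and consider the decreasing closed sets
\[
D_n=\bigcap_{k=m}^n\pi_k^{-1}(N(\sT_k)),\qquad n\ge m.
\]
If $\lambda$ is an ergodic measure on $X\times\bT$, then its images $\lambda_k=\pi_k(\lambda)$ all have the same marginal on $X$, and this marginal is ergodic. By lemma~\ref{key}, $\lambda(D_n)\le\lambda_n(N(\sT_n))\to0$. Thus $\bigcap_nD_n$ is null for every ergodic measure, and lemma~\ref{capacity} provides $n$ such that
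\begin{equation}\label{small}
\ocap(D_n)<\varepsilon.
\end{equation}
Given $z=(x,(\T_k))$, let $\mathcal Q$ consist of those $\U$-ergodic tiles in $\T_m\cup\dots\cup\T_n$ which are maximal under inclusion among such tiles. By congruency, any two tiles are nested or disjoint, so the members of $\mathcal Q$ are pairwise disjoint. By \eqref{dictionary}, the complement of their union is $\{g:gz\in D_n\}$. By \eqref{visits} and \eqref{small}, it has upper Banach density less than $\varepsilon$.
\end{proof}

If all levels above $m$ are allowed, the remainder can be made negligible.

\begin{theorem}\label{unbounded}
Let $\bT$ be a congruent F{\o}lner system of tilings and $m\in\N$. For every $x\in X$ and every $(\T_k)\in\bT$, some family of pairwise disjoint $\U$-ergodic tiles from $\bigcup_{k\ge m}\T_k$ covers $G$ up to a set of upper Banach density $0$.
\end{theorem}

\begin{proof}
Enumerate $G=\{g_1,g_2,\dots\}$. For $k\ge m$, call a tile of $\T_k$ \emph{admissible} if it is $\U$-ergodic and avoids $g_1,\dots,g_k$. Each point lies in finitely many admissible tiles, so every admissible tile is contained in a maximal one. The maximal ones are pairwise disjoint. Let $z$ and $D_n$ be as above. For each $n\ge m$, an uncovered point $g$ either satisfies $gz\in D_n$, or lies in one of the finitely many tiles of $\T_n$ meeting $\{g_1,\dots,g_n\}$. So the uncovered set has upper Banach density at most $\inf_n\ocap(D_n)$, which is $0$ by \eqref{small}.
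\end{proof}

The next theorem contains the second main result, \cite[theorem 5.8]{DW}. Its proof uses neither congruency nor theorem~\ref{main}.

\begin{theorem}\label{bauer}
Suppose that the ergodic measures of $X$ form a closed set. Let $(\sT_k)$ be a F{\o}lner sequence of dynamical tilings and $\varepsilon>0$. There is $k_0$ such that, for all $k\ge k_0$, $x\in X$ and $\T\in\sT_k$, the union of the nonergodic tiles of $\T$ has upper Banach density less than $\varepsilon$.
\end{theorem}

\begin{proof}
Otherwise, by \eqref{dictionary} and \eqref{visits}, we have $\ocap(N(\sT_k))\ge\varepsilon$ for infinitely many $k$. For these $k$, lemma~\ref{capacity}, applied to a constant sequence of sets, gives ergodic measures $\lambda_k$ on $X\times\sT_k$ with $\lambda_k(N(\sT_k))\ge\varepsilon$. Their marginals on $X$ are ergodic, so by the hypothesis a subsequence of the marginals converges to an ergodic measure. This contradicts lemma~\ref{key}.
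\end{proof}

\section{Ergodic blocks in an element of a classical subshift}\label{s3}

In this section $X$ is a two-sided subshift, or a one-sided one, that is, a closed subset of $\Lambda^{\N_0}$ mapped into itself by the shift. A \emph{word} is a block whose domain is an interval, taken up to translation. Following \cite{DW}, we compare words and measures using the distance of remark~\ref{open} with $K_l=[0,l)$ and $w_l=2^{-l}$, and we let $\U$ be an open set containing the ergodic measures. The following lemma places both cases in the setting of section~\ref{s2}.

\begin{lemma}\label{extension}
There are a two-sided subshift $\hat X$ and a set $\hat\U$ surrounding its ergodic measures, such that every $x\in X$ equals or extends to a point of $\hat X$, and a word of $X$ belongs to $\hat\U$ if and only if it belongs to $\U$. If the ergodic measures of $X$ form a closed set, then so do those of $\hat X$.
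\end{lemma}

\begin{proof}
In the two-sided case let $\hat X=X$, and let $\hat\U$ consist of the words in $\U$ and all blocks that are not words. Definition~\ref{surround} is verified as in remark~\ref{open}.

In the one-sided case take a new symbol $*$, and add to $\hat\U$ also all words containing $*$. Let $\hat X$ consist of the two-sided sequences all of whose subwords have the form $*^iB$, where $i\ge0$ and $B$ is empty or a word of $X$. Any $x\in X$, preceded by infinitely many stars, belongs to $\hat X$. In $\hat X$ we have $\{y:y(1)=*\}\subset\{y:y(0)=*\}$, and an invariant measure gives these two sets equal mass. So almost every point consists only of stars or has none. The star-free points form the natural extension of $X$, whose invariant measures are identified, affinely and homeomorphically, with those of $X$ through their values on words. Thus the ergodic measures of $\hat X$ are those of $X$ together with one point mass. This gives the claim about closedness. Definition~\ref{surround} holds for the former measures as before, and for the point mass with $\mathcal C=\{*\}$ and $\delta=\frac12$.
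\end{proof}

The four parts of the next theorem are theorems 2.4, 2.5, 2.7 and 2.10 of \cite{DW}. The proof shows in addition that in (a)--(c) the words from $\U$ can be placed on dyadic intervals $[i2^k,(i+1)2^k)$.

\begin{theorem}
Let $m\in\N$ and $0<\varepsilon<1$.
\begin{enumerate}
\item[(a)] There is $n\ge m$ such that every $x\in X$ is a concatenation of words from $\U$ with lengths in $[m,n]$, separated by finite, possibly empty gaps whose union has upper Banach density less than $\varepsilon$.
\item[(b)] Every sufficiently long word $B$ of $X$ contains disjoint subwords from $\U$ of total length at least $(1-\varepsilon)|B|$.
\item[(c)] If the lengths in \textup{(a)} are only required to be at least $m$, then the union of the gaps can be given Banach density $0$.
\item[(d)] If the ergodic measures of $X$ form a closed set, then there is $k_0$ with the following property. Whenever $x\in X$ is cut into words whose lengths are bounded and at least $k_0$, the words outside $\U$ occupy a set of upper Banach density less than $\varepsilon$.
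\end{enumerate}
\end{theorem}

\begin{proof}
We work with $\hat X$ and $\hat\U$. Let $\T_k$ be the tiling of $\Z$ by the dyadic intervals of length $2^k$. The orbit closure of $(\T_k)$ is a congruent F{\o}lner system, and no dyadic interval contains both $-1$ and $0$. So (a) and (c) follow from theorems~\ref{main} and~\ref{unbounded}, after discarding the negative tiles in the one-sided case. The gaps are finite because their union has upper Banach density less than $1$.

For (b), take $n$ with $\ocap(D_n)<\varepsilon/2$, as in \eqref{small}. For all large $L$, uniformly in $x$, the family $\mathcal Q$ then misses fewer than $\varepsilon L/2$ points of $[0,L)$. At most one of its tiles meets $[0,L)$ without being contained in it. Dropping this tile costs at most $2^n$ further points, and $2^n\le\varepsilon L/2$ for large $L$. Since every word of $X$ of length $L$ is $x|_{[0,L)}$ for some $x\in X$, this proves (b).

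If (d) fails, then for each $k$ there is a counterexample with lengths in some interval $[k,L_k]$. In the one-sided case, extend its partition to $\Z$ by intervals of length $k$. Let $\sT_k$ consist of all tilings of $\Z$ with shapes $[0,l)$, $k\le l\le L_k$. Then $(\sT_k)$ is a F{\o}lner sequence of dynamical tilings, and the counterexamples contradict theorem~\ref{bauer}.
\end{proof}

\section{Final remarks}\label{s4}

The same proofs apply to an action of $G$ on an arbitrary compact metric space $X$. Let $\U$ be a weak-$\star$ open set of probability measures containing the ergodic ones, and replace the block $x|_T$ by the measure $\frac1{|T|}\sum_{t\in T}\delta_{tx}$. The set $N(\sT)$ is still closed, and \eqref{dictionary} still holds. The last paragraph of the proof of lemma~\ref{key} reduces to the definition of the weak-$\star$ topology: there are $\delta>0$ and finitely many $f\in C(X)$ with $\int f\dd\mu=0$ such that the sets $\{\overline f\ge\delta\}$ cover $N(\sT_k)$ for every $k$. Nothing else in section~\ref{s2} refers to blocks. Hence theorems~\ref{main}, \ref{unbounded} and~\ref{bauer} hold for such actions, which also gives theorems 6.1 and 6.2 of \cite{DW}.

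\end{document}
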